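\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\vt}{\vartheta}
\newcommand{\tN}{\widetilde N}

\title{Necessary and Sufficient Conditions for Moderate Deviations of 2-D Stochastic Navier--Stokes Equations with Multiplicative L\'evy Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

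\begin{abstract}
We determine when the two-dimensional Navier--Stokes equations with small multiplicative L\'evy noise satisfy a moderate deviation principle. The exponential moments assumed in earlier work are replaced by a tail condition of Ledoux type. For every mean-square Lipschitz coefficient and every monotone deviation scale, this condition is equivalent to the locally uniform moderate deviation principle. For nondegenerate finite-dimensional noise we obtain an exact criterion for a single initial value and an arbitrary scale.
\end{abstract}

\noindent\textbf{AMS Subject Classification:} Primary 60H15, 60F10; Secondary 35R60.

\medskip
\noindent\textbf{Key Words:} Moderate deviation principles; Stochastic Navier--Stokes equations; Poisson random measures; Heavy tails; Exponential approximation.

\section{Introduction}

Let $D\subset\rr^2$ be a bounded domain with smooth boundary. The velocity $u$ and the pressure $p$ of an incompressible fluid in $D$, with viscosity $\nu>0$ and external force $f$, satisfy
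\[
\partial_tu-\nu\Delta u+(u\cdot\nabla)u+\nabla p=f,\qquad \nabla\cdot u=0,\qquad u|_{\partial D}=0,\qquad u(0)=u_0 .
\]
Let $V$ be the space of divergence-free fields in $H^1_0(D;\rr^2)$, with norm $\|v\|=\|\nabla v\|_{L^2}$. Let $H$ be its closure in $L^2(D;\rr^2)$, with norm $|\cdot|$ and inner product $\langle\cdot,\cdot\rangle$. If $P_H$ is the orthogonal projection onto $H$, $A=-\nu P_H\Delta$ and $B(u,v)=P_H((u\cdot\nabla)v)$, the equation reads
\begin{equation}\label{NSE}
du^0+\big[Au^0+B(u^0,u^0)\big]dt=f\,dt,\qquad u^0(0)=u_0\in H .
\end{equation}
We study its random perturbation
\begin{equation}\label{SNSE}
du^\e+\big[Au^\e+B(u^\e,u^\e)\big]dt=f\,dt+\e\int_\X G(u^\e(t-),y)\,\tN^{\e^{-1}}(dt\,dy),\qquad u^\e(0)=u_0,
\end{equation}
on $[0,T]$. The mark space $\X$ is locally compact and Polish, $\vt$ is a $\sigma$-finite measure on $\X$, and $\tN^{\e^{-1}}$ is a compensated Poisson random measure of intensity $\e^{-1}\vt_T$, where $\vt_T=dt\otimes\vt$. By a \emph{scale} we mean a positive function $a(\e)$ with $a(\e)\to0$ and $\e/a^2(\e)\to0$ as $\e\to0$. The moderate deviation principle (MDP) is the large deviation principle (LDP), with speed $\e/a^2(\e)$ and the quadratic rate function of the linearized equation, for
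\[
Y^\e=(u^\e-u^0)/a(\e).
\]

For Wiener noise the MDP is due to Wang, Zhai and Zhang \cite{WZZ}. Additive L\'evy noise was treated by Wang and Zhai \cite{WZ} through exponential estimates. Dong, Xiong, Zhai and Zhang \cite{DXZZ} proved the MDP for \eqref{SNSE} by the weak convergence method of Budhiraja, Dupuis and Ganguly \cite{BDG}. They assume
\begin{equation}\label{env}
|G(x,y)|\le M_G(y)(1+|x|),\qquad |G(x,y)-G(x',y)|\le L_G(y)|x-x'|,
\end{equation}
where $M_G,L_G\in L^2(\vt)$ and, for some $\delta>0$, $e^{\delta M_G^2}$ and $e^{\delta L_G^2}$ are integrable on sets of finite measure. Li, Shang and Wang \cite{LSW} need this only for $e^{\delta M_G}$ and $e^{\delta L_G}$, and they do not use compactness of the embedding $V\subset H$. Theirs is the strongest result for \eqref{SNSE} that we know. The recent extensions to other fluid models in \cite{GS,ZGW} also assume exponential integrability.

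For sums of independent identically distributed variables, the exact tail condition for the MDP is known. It depends on the scale, and it can hold without any exponential moment; see Ledoux \cite{Led} and Eichelsbacher and L\"owe \cite{EL}. Sufficient conditions of a similar kind for finite-dimensional martingales were given by Puhalskii \cite{Puh} and Djellout \cite{Dj}.

The purpose of this paper is to find the exact condition for \eqref{SNSE}. We assume only that $G$ is Lipschitz in mean square, the usual hypothesis for well-posedness. For monotone scales, Theorem \ref{main} shows that the MDP holds locally uniformly along $u^0$ if and only if
\[
\lim_{\e\to0}\frac{\e}{a^2(\e)}\log\Big[\frac1\e\,\vt_T\Big\{(t,y):\big|G\big(u^0(t)+a(\e)v(t),y\big)\big|>\frac{a(\e)}\e\Big\}\Big]=-\infty
\]
uniformly over paths $v$ of bounded energy. Theorem \ref{single} concerns a single initial value. For an arbitrary scale it identifies the largest admissible class of functions $M_G$ in \eqref{env}, and it shows that $L_G\in L^2(\vt)$ is then enough. For instance, tails $\exp(-z^\alpha)$ with $0<\alpha<1$ allow exactly the monotone scales $a(\e)=o(\e^{(1-\alpha)/(2-\alpha)})$, and tails $z^{-p}$ with $p>2$ allow exactly the monotone scales $a(\e)=o(\sqrt{\e\log(1/\e)})$. Theorem \ref{compact} characterizes, by a condition on $G$ alone, the MDP that is uniform on compact sets of initial values.

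We do not use the weak convergence method. As in the work on sums and martingales just cited, we separate the jumps at the levels $1/a(\e)$ and $a(\e)/\e$. We then compare $Y^\e$, in the energy norm, with a linear equation driven by finitely many Poisson processes. The difficulty in the converse is that $G(x,\cdot)$ may have heavy tails only for a very small set of states $x$. We show that a solution started at such a state stays near it long enough to make a large jump with non-negligible probability.

Section 2 fixes notation and gives a general approximation result. Section 3 contains the theorems and their proofs. Constants $C$ may change from line to line and never depend on $\e$.

\section{Preliminaries}

\subsection{Scales, paths and Poisson random measures}

We write
\[
a=a(\e),\qquad b=b(\e)=a^2/\e,\qquad r=r(\e)=a/\e,\qquad\text{so that}\quad ar=\e r^2=b\to\infty .
\]
A family of numbers $c_\e\ge0$ is \emph{negligible} if $b^{-1}\log c_\e\to-\infty$. A positive function $\rho(\e)$ is \emph{regular} if there is $\kappa\ge1$ with $\rho(\e)\le\kappa\rho(\e')$ whenever $\e\le\e'$ and $\e'$ is small. Nondecreasing functions are regular. Every LDP below has speed $\e/a^2=1/b$, and includes compactness of the level sets of the rate function.

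Let $\U=D([0,T],H)\cap L^2([0,T],V)$. Its metric $\mathrm d$ is the sum of the Skorokhod distance and the $L^2([0,T],V)$ distance. Put
\[
\|\eta\|_{\U_t}^2=\sup_{s\le t}|\eta(s)|^2+\int_0^t\|\eta(s)\|^2ds,\qquad \|\eta\|_\U=\|\eta\|_{\U_T}.
\]
Then $\mathrm d(\eta,\eta')\le2\|\eta-\eta'\|_\U$. Let $\U_c$ be the Banach space of $H$-continuous paths in $\U$. We shall often use that convergence in $\U$ to an element of $\U_c$ is convergence in the norm $\|\cdot\|_\U$.

We abbreviate $N=N^{\e^{-1}}$ and use the completed filtration generated by $N$. The norms of $L^2(\vt_T)$ and $L^2(\vt_T;H)$ are both denoted by $\|\cdot\|_2$. The MDP for Poisson processes is classical; it is a special case of the results of \cite{Dem} and of \cite{BDG}.

\begin{thm}\label{poisson}
Let $U_1,\dots,U_d\subset\X$ be disjoint sets of finite measure. For every scale, the processes $\xi^\e(t)=\big(r^{-1}\tN((0,t]\times U_j)\big)_{j\le d}$ satisfy the LDP in $D([0,T],\rr^d)$ with rate function
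\[
\xi\mapsto\inf\Big\{\tfrac12\|\psi\|_2^2:\ \xi_j(t)=\int_{(0,t]\times U_j}\psi\,d\vt_T\ \text{ for all }j,t\Big\}.
\]
\end{thm}

\subsection{A general approximation result}

For a bounded linear map $\cG:L^2(\vt_T)\to\U_c$ set
\[
I_\cG(\eta)=\inf\{\tfrac12\|\psi\|_2^2:\cG\psi=\eta\},\qquad \inf\emptyset=\infty .
\]
A finite infimum is attained, so $\{I_\cG\le l\}$ is the image under $\cG$ of the closed ball of radius $\sqrt{2l}$. We use exponentially good approximations \cite[Section 4.2.2]{DZ} in the following form.

\begin{lem}\label{approx}
Suppose that $\cG_n\to\cG$ in operator norm, that $\{Z^{\e,n}\}_\e$ satisfies the LDP in $\U$ with rate function $I_{\cG_n}$ for each $n$, and that for every $\delta>0$
\begin{equation}\label{expapp}
\lim_{n\to\infty}\limsup_{\e\to0}b^{-1}\log\PP(\|X^\e-Z^{\e,n}\|_\U>\delta)=-\infty .
\end{equation}
Then $\{X^\e\}$ satisfies the LDP in $\U$ with rate function $I_\cG$.
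\end{lem}

\begin{proof}
Each $\cG_n$ is a compact operator, hence so is $\cG$, and $I_\cG$ has compact level sets. Let $\eta=\cG\psi$ and $\delta>0$. For large $n$,
\[
\PP(\mathrm d(X^\e,\eta)<3\delta)\ge\PP(\mathrm d(Z^{\e,n},\cG_n\psi)<\delta)-\PP(\mathrm d(X^\e,Z^{\e,n})>\delta).
\]
Since $I_{\cG_n}(\cG_n\psi)\le\frac12\|\psi\|_2^2$, the lower bound follows from \eqref{expapp}.

Let $F$ be closed and $0\le l<\inf_FI_\cG$. Then $\mathrm d(F,\{I_\cG\le l\})>3\delta$ for some $\delta>0$. For large $n$ the set $\{I_{\cG_n}\le l\}$ lies within distance $\delta$ of $\{I_\cG\le l\}$, and so
\[
\PP(X^\e\in F)\le\PP\big(\mathrm d(Z^{\e,n},\{I_{\cG_n}\le l\})\ge\delta\big)+\PP(\mathrm d(X^\e,Z^{\e,n})>\delta).
\]
This gives $\limsup b^{-1}\log\PP(X^\e\in F)\le-l$.
\end{proof}

\section{Moderate Deviation Principles}

Let $(\cdot,\cdot)$ be the duality between $V'$ and $V$. The operator $A:V\to V'$ is bounded, and for $u,v,w\in V$ (see \cite{Temam})
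\begin{equation}\label{AB}
\begin{gathered}
(Av,v)=\nu\|v\|^2,\qquad (B(u,v),w)=-(B(u,w),v),\\
\|B(u,v)\|_{V'}^2\le4|u|\,\|u\|\,|v|\,\|v\| .
\end{gathered}
\end{equation}
In particular
\begin{equation}\label{BU}
|(B(v,w),v)|\le2|v|\,\|v\|\,\|w\|,\qquad \|B(\eta,\eta')\|_{L^2([0,T],V')}\le\|\eta\|_\U\|\eta'\|_\U .
\end{equation}

The following assumption is in force from now on. For $G$ it is weaker than \eqref{env} with $M_G,L_G\in L^2(\vt)$.

\medskip\noindent\textbf{Condition A:} $f\in L^2([0,T],V')$, the map $G:H\times\X\to H$ is measurable, and there is a constant $L$ such that for all $x,x'\in H$
\[
\int_\X|G(x,y)|^2\vt(dy)\le L^2(1+|x|)^2,\qquad \int_\X|G(x,y)-G(x',y)|^2\vt(dy)\le L^2|x-x'|^2 .
\]

\begin{thm}[\cite{BPZ}, Theorem 3.1, and \cite{Temam}]\label{wp}
For every $u_0\in H$, equation \eqref{SNSE} has a unique adapted solution with paths in $\U$, and $\E\|u^\e\|_\U^2<\infty$. Equation \eqref{NSE} has a unique solution $u^0\in\U_c$.
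\end{thm}

Fix $u_0$, and hence $u^0$. The linearization along $u^0$ is
\[
\cA(t)v=Av+B(v,u^0(t))+B(u^0(t),v).
\]
For $s\in[0,T]$ let $I_s(\eta)$ be the infimum of $\frac12\|\psi\|_2^2$ over all $\psi\in L^2(\vt_T)$ such that
\[
\eta'(t)+\cA(t)\eta(t)=1_{(s,T]}(t)\int_\X G(u^0(t),y)\psi(t,y)\,\vt(dy),\qquad \eta(0)=0 .
\]
Thus $I=I_0$ is the rate function of \cite{DXZZ}.

Let $u^\e_{s,x}$ and $u^0_{s,x}$ solve \eqref{SNSE} and \eqref{NSE} on $[s,T]$, starting from $x$ at time $s$. Extend both by $u^0$ on $[0,s)$, and set
\[
Y^\e_{s,x}=(u^\e_{s,x}-u^0_{s,x})/a .
\]
A family $(s_\e,x_\e)\in[0,T]\times H$ is \emph{admissible} if $s_\e$ converges to some $s$ and $|x_\e-u^0(s_\e)|=O(a)$. The constant family $(0,u_0)$ is admissible and gives $Y^\e$.

We measure the tails of $G$ near $u^0$ by
\[
\Theta(\rho,z)=\sup_{v\in\U,\ \|v\|_\U\le\rho}\vt_T\big\{(t,y):|G(u^0(t)+v(t),y)|>z\big\}.
\]
For a radius $\rho=\rho(\e)$ consider two conditions.

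\medskip\noindent\textbf{Condition T$(\rho)$:} for all $R,K>0$ and all sufficiently small $\e$,
\[
z^2\,\Theta(R\rho,z)\le e^{-Kaz}\qquad\text{for all }z\in[1/a,r].
\]

\noindent\textbf{Condition L$(\rho)$:} for all $R>0$, the family $\e^{-1}\Theta(R\rho,r)$ is negligible.

\medskip
Condition L$(a)$ is the one displayed in the introduction. Here is the main result.

\begin{thm}\label{main}
Assume Condition A, and consider the following statements.
\begin{itemize}
\item[(a)] Condition T$(a)$ holds.
\item[(b)] For every admissible family, $\{Y^\e_{s_\e,x_\e}\}$ satisfies the LDP in $D([0,T],H)\cap L^2([0,T],V)$ with speed $\e/a^2(\e)$ and rate function $I_s$. In particular, $\{Y^\e\}$ does so with rate function $I$.
\item[(c)] For every admissible family, the probability that $Y^\e_{s_\e,x_\e}$ has a jump of $H$-norm larger than $1/2$ is negligible.
\item[(d)] Condition L$(a)$ holds.
\end{itemize}
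For every scale, (a)$\Rightarrow$(b)$\Rightarrow$(c)$\Rightarrow$(d). For every regular scale the four statements are equivalent.
\end{thm}

\begin{proof}
Proposition \ref{suff} below gives (a)$\Rightarrow$(b). The closure of the set of paths with a jump larger than $1/2$ does not meet $\U_c$, so $I_s=\infty$ on it. Hence (b)$\Rightarrow$(c). Proposition \ref{nec} gives (c)$\Rightarrow$(d), and Lemma \ref{scale} gives (d)$\Rightarrow$(a) for regular scales.
\end{proof}

To treat a single initial value, let $\cH_a$ be the class of $h\in L^2(\vt)$ such that, for every $K>0$ and all sufficiently small $\e$,
\[
z^2\,\vt(|h|>z)\le e^{-Kaz}\qquad\text{for all }z\in[1/a,r].
\]

\begin{thm}\label{single}
Assume Condition A.
\begin{itemize}
\item[(i)] Let $a$ be any scale. If $|G(x,y)|\le M_G(y)(1+|x|)$ with $M_G\in\cH_a$, then $\{Y^\e\}$ satisfies the LDP with rate function $I$.
\item[(ii)] Let $a$ be any scale and $G(x,y)=\Sigma(x)m(y)$, where $m\in L^2(\vt;\rr^d)$, the map $\Sigma:H\to\mathcal L(\rr^d,H)$ is Lipschitz, and $\Sigma(u^0(t_0))$ is injective for some $t_0$. Then $\{Y^\e\}$ satisfies this LDP if and only if $|m|\in\cH_a$.
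\item[(iii)] Let $a$ be regular, and let $|G(x,y)-G(x',y)|\le L_G(y)|x-x'|$, where
\begin{equation}\label{LG}
\e^{-1}\vt(L_G>1/\e)\ \text{ is negligible}.
\end{equation}
Then $\{Y^\e\}$ satisfies this LDP if and only if $\e^{-1}\vt_T\{(t,y):|G(u^0(t),y)|>r\}$ is negligible.
\end{itemize}
\end{thm}

Part (ii) with $d=1$ and constant $\Sigma$ shows that the class $\cH_a$ in (i) cannot be enlarged, for any scale. Part (iii) covers every additive noise. For the last theorem put
\[
p_\e(x)=\e^{-1}\vt\{y:|G(x,y)|>r\}.
\]

\begin{thm}\label{compact}
Assume Condition A. Let $a$ be regular and $f\in L^\beta([0,T],V')$ for some $\beta>2$. The following are equivalent.
\begin{itemize}
\item[(a)] For every $u_0\in H$ and every family $x_\e\to u_0$ in $H$, $\{Y^\e_{0,x_\e}\}$ satisfies the LDP with the rate function $I$ associated with $u_0$.
\item[(b)] For every compact $\mathcal K\subset H$, the family $\displaystyle\sup_{x\in\mathcal K\cap V}\frac{p_\e(x)}{1+\|x\|^2}$ is negligible (with $\sup\emptyset=0$).
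\end{itemize}
\end{thm}

We begin the proofs by comparing the two tail conditions.

\begin{lem}\label{scale}
If $a$ and $\rho$ are regular, then L$(\rho)$ implies T$(\rho)$. This holds for any function $\Theta\ge0$ that is nondecreasing in its first variable and nonincreasing in its second.
\end{lem}

\begin{proof}
Let $\kappa$ be a regularity constant for both $a$ and $\rho$, and fix $R,K'>0$. Since $\e r^2=b\le e^b$, there is a small $\e_0$ such that
\[
r(\e')^2\,\Theta\big(\kappa R\rho(\e'),r(\e')\big)\le e^{-K'b(\e')},\qquad \e'\le\e_0 .
\]
On $(\e_0/2,\e_0]$ the function $r$ is at most $2\kappa r(\e_0)$. Let $\e\le\e_0$ be so small that $1/a>2\kappa r(\e_0)$, and let $z\in[1/a,r]$. Take the least $j\ge0$ for which $\e'=2^j\e$ satisfies $r(\e')\le z$. Then $\e'\le\e_0$. If $j=0$, then $z=r(\e')$; otherwise $z<r(\e'/2)\le2\kappa r(\e')$. In both cases $z\le2\kappa r(\e')$, and $b(\e')=a(\e')r(\e')\ge az/(2\kappa^2)$. Therefore
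\[
z^2\,\Theta(R\rho(\e),z)\le4\kappa^2\exp\big(-K'az/(2\kappa^2)\big).
\]
As $az\ge1$, the right side is at most $e^{-Kaz}$ if $K'$ is large enough.
\end{proof}

Next we need two estimates for the linearized equation. By \eqref{AB} and \eqref{BU},
\begin{equation}\label{coer}
2(\cA(t)v,v)\ge\nu\|v\|^2-2k(t)|v|^2,\qquad k(t)=\tfrac2\nu\|u^0(t)\|^2\in L^1([0,T]).
\end{equation}

\begin{lem}\label{lin}
Let $F\in L^2([0,T],V')$ and $F_1\in L^1([0,T],H)$, and let $(t_i,h_i)$ be finitely many points of $(0,T]\times H$. The equation
\[
dZ+\cA Z\,dt=(F+F_1)\,dt+\sum_ih_i\,\delta_{t_i}(dt),\qquad Z(0)=0,
\]
has a unique solution in $\U$. It is continuous except at the $t_i$, and
\[
\|Z\|_\U\le C_0\Big(\|F\|_{L^2([0,T],V')}+\|F_1\|_{L^1([0,T],H)}+\sum_i|h_i|\Big).
\]
Moreover $\|u^0_{s,x}-u^0\|_\U\le C_0|x-u^0(s)|$. Here $C_0$ depends only on $\nu$ and $\int_0^Tk$.
\end{lem}

\begin{proof}
Between jumps, \eqref{coer} gives
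\[
\tfrac d{dt}|Z|^2+\tfrac\nu2\|Z\|^2\le2k|Z|^2+\tfrac2\nu\|F\|_{V'}^2+2|F_1|\,|Z| .
\]
Galerkin approximation and Gronwall's lemma yield existence, uniqueness and the bound when there are no jumps, for any starting time and initial value. Each jump adds the solution of the homogeneous equation started from $h_i$ at time $t_i$. Finally, $Z=u^0_{s,x}-u^0$ solves $Z'+\cA Z+B(Z,Z)=0$ on $[s,T]$. Since $(B(Z,Z),Z)=0$, it satisfies the same inequality with $F=F_1=0$.
\end{proof}

For $g\in L^2(\vt_T;H)$ let $\cG_g\psi$ be the solution with $F=0$, no jumps and $F_1(t)=\int_\X g(t,y)\psi(t,y)\vt(dy)$. Then $\cG_g$ is linear in $g$, and
\begin{equation}\label{Gg}
\|\cG_g\psi\|_\U\le C_0\|g\|_2\|\psi\|_2 .
\end{equation}
For a predictable $H$-valued $q$ with $\E\|q\|_2^2<\infty$, let $\cZ[q]$ be the solution of
\[
dZ+\cA Z\,dt=r^{-1}\int_\X q(t,y)\,\tN(dt\,dy),\qquad Z(0)=0 .
\]
To construct it, take the solution $Z_0\in\U$ of the same equation with $A$ in place of $\cA$, and add the solution from Lemma \ref{lin} with $F=-B(Z_0,u^0)-B(u^0,Z_0)$. The exponential test function in the next proof is of a type used in \cite{SZ,ZBL}.

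\begin{lem}\label{expo}
There is a constant $C_1$ with the following property. If $|q|\le2/a$ and $\|q\|_2\le\sigma$ almost surely, for a number $\sigma$, then for all $\lambda,\delta>0$
\[
\PP(\|\cZ[q]\|_\U>\delta)\le\exp\big\{1-b\big(\lambda\delta/C_1-\lambda^2e^{2\lambda}\sigma^2\big)\big\}.
\]
\end{lem}

\begin{proof}
Set $X(t)=e^{-\int_0^tk}\cZ[q](t)$, $h=r^{-1}e^{-\int_0^tk}q$ and $Q(t)=|X(t)|^2+\nu\int_0^t\|X\|^2ds$. Then $\|\cZ[q]\|_\U^2\le C_1^2\sup_tQ(t)$ with $C_1^2=(1+1/\nu)e^{2\int_0^Tk}$. It\^o's formula for the square of the norm \cite{GK} and \eqref{coer} give
\[
dQ=-\alpha\,dt+\int_\X2\langle X(t-),h\rangle\,\tN(dt\,dy)+\int_\X|h|^2N(dt\,dy),\qquad\alpha\ge0 .
\]
Let $\mu=\lambda b$ and $\phi(Q)=\exp\sqrt{1+\mu^2Q}$. The drift of $\phi(Q(t))$ is at most
\begin{equation}\label{drift}
\e^{-1}\int_\X\Big[\phi\big(Q+2\langle X,h\rangle+|h|^2\big)-\phi(Q)-2\phi'(Q)\langle X,h\rangle\Big]\vt(dy).
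\end{equation}
Since $Q\ge|X|^2$, the function $\chi(\theta)=\big(1+\mu^2(Q-|X|^2)+\mu^2|X+\theta h|^2\big)^{1/2}$ satisfies $|\chi'|\le\mu|h|$ and $\chi''\le\mu^2|h|^2$. Taylor's formula for $e^\chi$ on $[0,1]$ bounds the bracket in \eqref{drift} by $\mu^2|h|^2e^{\mu|h|}\phi(Q)$. Also $\mu|h|\le\lambda a|q|\le2\lambda$ and $\e^{-1}\mu^2|h|^2\le\lambda^2b|q|^2$. It follows that
\[
\phi(Q(t))\exp\Big(-\lambda^2e^{2\lambda}b\int_0^t\!\int_\X|q|^2\,d\vt\,ds\Big)
\]
is a nonnegative supermartingale with initial value $\exp(1)$. If $\|\cZ[q]\|_\U>\delta$, then $\sup_t\phi(Q(t))\ge e^{\lambda b\delta/C_1}$. The maximal inequality completes the proof.
\end{proof}

\begin{prop}\label{suff}
Let $a$ be any scale, let $a\le\rho(\e)\to0$, and assume T$(\rho)$. If $s_\e\to s$ and $|x_\e-u^0(s_\e)|=O(\rho)$, then $\{Y^\e_{s_\e,x_\e}\}$ satisfies the LDP in $\U$ with rate function $I_s$.
\end{prop}

\begin{proof}
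Write $u=u^\e_{s_\e,x_\e}$, $w=u^0_{s_\e,x_\e}$ and $Y=(u-w)/a$. Let $g(t,y)=1_{(s,T]}(t)G(u^0(t),y)$, so that $I_s=I_{\cG_g}$. We verify the hypotheses of Lemma \ref{approx} in four steps.

\medskip\noindent\textbf{Step 1. The approximating processes.}
Choose $g^n\to g$ in $L^2(\vt_T;H)$, each of the form $\sum_{j\le d}h_j(t)1_{U_j}(y)$, where the $U_j$ are disjoint sets of finite measure and the $h_j$ are $V$-valued step functions. By \eqref{Gg}, $\cG_{g^n}\to\cG_g$ in operator norm.

Fix $n$. For $\xi\in D([0,T],\rr^d)$, the integral $M(t)=\sum_j\int_0^th_j\,d\xi_j$ is a finite linear combination of increments of $\xi$ with coefficients in $V$. Let $\Psi(\xi)$ be the sum of $M$ and the solution from Lemma \ref{lin} with $F=-\cA M$. The map $\Psi$ is linear and measurable, and $\|\Psi(\xi)\|_\U\le C_n\sup_t|\xi(t)|$. Thus $\Psi$ is continuous at every continuous $\xi$, and so at every point where the rate function of Theorem \ref{poisson} is finite. This suffices for the contraction principle \cite[Theorem 4.2.1 and the remarks after it]{DZ}. Since $\cZ[g^n]=\Psi(\xi^\e)$, the family $\cZ[g^n]$ satisfies the LDP with rate function $I_{\cG_{g^n}}$.

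\medskip\noindent\textbf{Step 2. Localization and decomposition.}
Fix $R>0$, and let
\[
\tau=\inf\{t:\|Y\|_{\U_t}>R\}\wedge T,\qquad \bar Y=Y1_{[0,\tau)},\qquad v=w-u^0+a\bar Y .
\]
Then $\|\bar Y\|_\U\le R$. By Lemma \ref{lin}, $\|v\|_\U\le R'\rho$ for a nonrandom $R'$ and small $\e$. Also $u(t-)=u^0(t)+v(t)$ for almost every $t\le\tau$. Define the predictable functions
\[
q=1_{(s_\e,\tau]}(t)G(u(t-),y),\qquad q_2=q1_{\{|q|>1/a\}},\qquad q_1=q-q_2-g^n1_{[0,\tau]} .
\]
In what follows $o(1)$ denotes nonrandom quantities that tend to zero with $\e$. By Condition A,
\[
\|q-g1_{[0,\tau]}\|_2\le L\sqrt T R'\rho+C|s_\e-s|^{1/2}=o(1).
\]
Since $|q_2|\le2|q-g1_{[0,\tau]}|+2|g|1_{\{|g|>1/(2a)\}}$, we obtain, for fixed $n$ and small $\e$,
\begin{equation}\label{qs}
\|q_2\|_2\le o(1),\qquad \|q_1\|_2\le\|g-g^n\|_2+o(1),\qquad |q_1|\le2/a .
\end{equation}
On $[0,\tau]$ we have $dY+\cA Y\,dt=F\,dt+r^{-1}\int_\X q\,\tN(dt\,dy)$, where
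\[
F=-B(\bar Y,w-u^0)-B(w-u^0,\bar Y)-aB(\bar Y,\bar Y).
\]
By \eqref{BU}, $\|F\|_{L^2([0,T],V')}\le o(1)$. Lemma \ref{lin} now gives
\begin{equation}\label{dec}
\|Y-\cZ[g^n]\|_{\U_\tau}\le\|\cZ[q_1]\|_\U+\|\cZ[q_2]\|_\U+o(1).
\end{equation}

\medskip\noindent\textbf{Step 3. The large jumps.}
Fix $\lambda>0$ and put $K=2\lambda+1$. By T$(\rho)$, for small $\e$ we have almost surely
\begin{equation}\label{tail}
\vt_T(|q|>z)\le\Theta(R'\rho,z)\le a^2e^{-Kaz},\qquad z\in[1/a,r].
\end{equation}
In particular $N$ has finitely many atoms in $\{q_2\ne0\}$. We may therefore apply Lemma \ref{lin} pathwise, with $F_1=-a^{-1}\int_\X q_2\,d\vt$. As $|q_2|/a\le|q_2|^2$,
\[
\|\cZ[q_2]\|_\U\le C_0\big(S+\|q_2\|_2^2\big),\qquad S=r^{-1}\int|q_2|\,dN .
\]
Let $S'=r^{-1}\int|q_2|1_{\{|q_2|\le r\}}dN$. By \eqref{tail} with $z=r$, $\PP(S\ne S')\le be^{-Kb}$. Splitting into the sets $\{j<a|q_2|\le j+1\}$ and using \eqref{tail} again,
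\[
\e^{-1}\int_{\{|q_2|\le r\}}\big(e^{\lambda a|q_2|}-1\big)d\vt_T\le b\sum_{j\ge1}e^{\lambda(j+1)-Kj}\le b .
\]
Since $b/r=a$, the exponential supermartingale of $N$ yields $\E e^{\lambda bS'}\le e^b$. Hence
\[
\PP(S>\delta)\le be^{-Kb}+e^{b-\lambda\delta b}.
\]
As $\lambda$ is arbitrary, this and \eqref{qs} show that $\PP(\|\cZ[q_2]\|_\U>\delta)$ is negligible for every $\delta>0$.

\medskip\noindent\textbf{Step 4. Removal of the stopping time.}
Let $R>2\delta$. If $\|Y-\cZ[g^n]\|_{\U_\tau}\le\delta$ and $\|\cZ[g^n]\|_\U\le R-2\delta$, then $\|Y\|_{\U_\tau}<R$, and so $\tau=T$ by right continuity. Combine this with \eqref{qs}, \eqref{dec}, Step 3 and Lemma \ref{expo}, applied to $q_1$ and to $g^n$. For every $\lambda>0$ we get
\begin{multline*}
\limsup_{\e\to0}b^{-1}\log\PP(\|Y-\cZ[g^n]\|_\U>\delta)\\
\le\max\Big\{-\frac{\lambda\delta}{3C_1}+\lambda^2e^{2\lambda}\|g-g^n\|_2^2,\ -\frac{R-2\delta}{C_1}+e^2\|g^n\|_2^2\Big\}.
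\end{multline*}
Letting $R\to\infty$, then $n\to\infty$, then $\lambda\to\infty$ proves \eqref{expapp}.
\end{proof}

We turn to necessity. For $u=u^\e_{s,x}$, let $\zeta$ be the first time after $s$ at which $u$ jumps by more than $a/2$, that is, at which $Y^\e_{s,x}$ jumps by more than $1/2$. Such jumps occur at the rate
\[
\Lambda(t)=\e^{-1}\vt\{y:|G(u(t),y)|>r/2\}.
\]
Their number in $(s,t\wedge\zeta]$ is $1_{\{\zeta\le t\}}$, so the compensation formula gives
\begin{equation}\label{comp}
\PP(\zeta\le t)=\E\int_s^{t\wedge\zeta}\Lambda(t')\,dt' .
\end{equation}

\begin{lem}\label{jump}
For every $R_0$ there is $C\ge1$ such that the following holds for all sufficiently small $\e$. If $x\in V$, $|x|\le R_0$, $0<h\le1$ and $0\le s\le T-h$, then $p_\e(x)\le1$ and
\[
\PP(\zeta\le s+h)\ge\frac h2\Big[p_\e(x)-C\Big(h(1+\|x\|^2)+\int_s^{s+h}\|f\|_{V'}^2dt\Big)\Big].
\]
\end{lem}

\begin{proof}
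By Chebyshev's inequality, $p:=p_\e(x)\le L^2(1+R_0)^2/b\le1$ for small $\e$. We may thus assume $h(1+\|x\|^2)\le1$, since otherwise the right side is negative.

Put $X=u-x$. Then $(B(u,u),X)=(B(X,x),X)+(B(x,x),X)$. By \eqref{AB}, \eqref{BU} and Young's inequality, the drift of $|X|^2$ satisfies
\[
2\big(f-Au-B(u,u),X\big)+\e\int_\X|G(u,y)|^2\vt(dy)\le C(1+\|x\|^2)(1+|X|^2)+C\|f\|_{V'}^2 .
\]
Gronwall's lemma gives
\begin{equation}\label{short}
\sup_{s\le t\le s+h}\E|X(t)|^2\le C\Big(h(1+\|x\|^2)+\int_s^{s+h}\|f\|_{V'}^2dt\Big).
\end{equation}
If $|G(x,y)|>r$, then $|G(u(t),y)|>r/2$ or $|G(u(t),y)-G(x,y)|>r/2$. By Condition A and Chebyshev's inequality, $\Lambda(t)\ge p-4L^2b^{-1}|X(t)|^2$. Hence, by \eqref{comp}, the number $\pi=\PP(\zeta\le s+h)$ satisfies
\[
\pi\ge ph(1-\pi)-4L^2b^{-1}h\sup_{s\le t\le s+h}\E|X(t)|^2 .
\]
Now use $1+ph\le2$ and \eqref{short}.
\end{proof}

\begin{prop}\label{nec}
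For any scale, statement (c) of Theorem \ref{main} implies L$(a)$.
\end{prop}

\begin{proof}
Suppose L$(a)$ fails. Then there are $R,K>0$, a sequence $\e\to0$ and paths $\varphi_\e$ such that
\[
\|\varphi_\e-u^0\|_\U\le Ra,\qquad\int_0^Tp_\e(\varphi_\e(s))\,ds\ge e^{-Kb}.
\]
Take $h=e^{-(K+1)b}$ and $x=\varphi_\e(s)$ in Lemma \ref{jump}, and integrate the square bracket over $s\in[0,T-h]$. The paths $\varphi_\e$ are bounded in $\|\cdot\|_\U$, we have $p_\e(\varphi_\e(s))\le1$, and $\int_0^{T-h}\int_s^{s+h}\|f\|_{V'}^2\,dt\,ds\le Ch$. So the integral is at least $e^{-Kb}-Ch\ge\frac12e^{-Kb}$ for small $\e$. Consequently there is $s_\e$ such that the solution started from $x_\e=\varphi_\e(s_\e)\in V$ at time $s_\e$ satisfies
\[
\PP(\zeta\le T)\ge(4T)^{-1}e^{-(2K+1)b}.
\]
Pass to a subsequence along which $s_\e\to s$, and set $(s_\e,x_\e)=(s,u^0(s))$ for all other $\e$. This admissible family violates (c).
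\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{proof}[Proof of Theorem \ref{single}]
(i) We first check that $ch\in\cH_a$ if $h\in\cH_a$ and $c\ge1$. For $c/a\le z\le r$, apply the definition at $z/c$ with a larger $K$. For $1/a\le z\le c/a$ we have $e^{-Kaz}\ge e^{-Kc}$, while
\[
z^2\vt(c|h|>z)\le c^2\int_{\{|h|>1/(ca)\}}h^2\,d\vt\to0 .
\]
Now $\Theta(Ra,z)\le T\vt(cM_G>z)$ for small $\e$, with $c=2+\sup_t|u^0(t)|$. The factor $T$ is absorbed because $az\ge1$. Thus T$(a)$ holds and Theorem \ref{main} applies.

\medskip
(ii) Sufficiency follows from (i). Suppose that the LDP holds and $|m|\notin\cH_a$. Then there are $K>0$, a sequence $\e\to0$ and $z=z_\e\in[1/a,r]$ with $z^2\vt(|m|>z)>e^{-Kaz}$. The left side tends to zero because $m\in L^2$, so $az\to\infty$. Along a subsequence there is a signed coordinate vector $\omega\in\rr^d$ such that
\[
\Gamma=\{y:|m(y)|>z,\ m(y)\cdot\omega\ge|m(y)|/\sqrt d\}\quad\text{satisfies}\quad z^2\vt(\Gamma)\ge e^{-Kaz}/(2d).
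\]
Injectivity is an open condition, so we may assume $t_0<T$. Put $x_0=u^0(t_0)$. The map $\Sigma(x_0)^*$ sends $H$, and hence its dense subspace $V$, onto $\rr^d$. Choose $w\in V$ with $\Sigma(x_0)^*w=2\sqrt d\,\omega$, and $\rho_0>0$ with $|\Sigma(x)^*w-2\sqrt d\,\omega|\le1$ for $|x-x_0|\le\rho_0$. For such $x$,
\begin{equation}\label{cone}
|\langle G(x,y),w\rangle|\le C|m(y)|\ \text{ on }\X,\qquad \langle G(x,y),w\rangle\ge z\ \text{ on }\Gamma .
\end{equation}

The set $\{I\le2K+4\}$ is compact in $\U_c$, so it is bounded and equicontinuous. For $R$ large and all sufficiently small $h>0$, it is therefore disjoint from the closure of
\[
\mathbb F=\{\eta:\|\eta\|_\U\ge R\}\cup\{\eta:\langle\eta(t_0+h)-\eta(t_0),w\rangle\ge1/4\}.
\]
Thus
\begin{equation}\label{up}
\limsup_{\e\to0}b^{-1}\log\PP(Y^\e\in\mathbb F)\le-(2K+4).
\end{equation}
Let $J=(t_0,t_0+h]$. If $\|\eta\|_\U\le R$ and $aR\le1$, then \eqref{BU} gives
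\[
\int_J|(\cA\eta+aB(\eta,\eta),w)|\,dt\le CR\sqrt h .
\]
Fix $h$ so small that, in addition, $CR\sqrt h\le1/4$ and $|u^0(t)-x_0|\le\rho_0/2$ on $J$.

We contradict \eqref{up} by forcing $n=\lceil r/z\rceil\le2r/z$ atoms into $J\times\Gamma$. The variable $N(J\times\Gamma)$ is Poisson with mean $\mu=h\vt(\Gamma)/\e$. We have $\mu=o(b)$, since $\vt(\Gamma)=o(z^{-2})$. As $az\to\infty$, for small $\e$ in our sequence
\[
\frac\mu n\ge\frac{he^{-Kaz}}{4d\,az}\ge e^{-(K+1)az},\qquad
\PP(N(J\times\Gamma)=n)\ge e^{-\mu}\Big(\frac\mu n\Big)^n\ge e^{-(2K+3)b}.
\]
Let $\gamma(t,y)=1_{\{|u^\e(t-)-x_0|\le\rho_0\}}\langle G(u^\e(t-),y),w\rangle$, and put
\[
\xi_1=r^{-1}\int_{J\times\Gamma}\gamma\,d\tN,\qquad \xi_2=r^{-1}\int_{J\times\Gamma^c}\gamma\,d\tN .
\]
The restrictions of $N$ to $[0,T]\times\Gamma$ and $[0,T]\times\Gamma^c$ are independent. So the second remains a Poisson random measure when the first is added to the filtration at time $0$. By It\^o's isometry and \eqref{cone}, the conditional second moment of $\xi_2$ given the first restriction is at most $C/b$. Hence
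\[
\Omega_\e=\{N(J\times\Gamma)=n,\ |\xi_2|\le1/4\}\quad\text{satisfies}\quad\PP(\Omega_\e)\ge\tfrac12e^{-(2K+3)b}.
\]
On $\Omega_\e\cap\{\|Y^\e\|_\U<R\}$, for small $\e$, the indicator in $\gamma$ equals $1$ throughout $J$, and
\[
\xi_1\ge\frac{nz}r-\frac Ca\int_\Gamma|m|\,d\vt\ge1-C\int_{\{|m|>1/a\}}|m|^2d\vt\ge\frac34 .
\]
Testing the equation for $Y^\e$ with $w$, we find on this event
\[
\langle Y^\e(t_0+h)-Y^\e(t_0),w\rangle=\xi_1+\xi_2-\int_J(\cA Y^\e+aB(Y^\e,Y^\e),w)\,dt\ge\frac14 .
\]
Thus $\Omega_\e\subset\{Y^\e\in\mathbb F\}$, which contradicts \eqref{up}.

\medskip
(iii) Suppose $\e^{-1}\Theta(0,r)$ is negligible. For $R\ge1$,
\[
\e^{-1}\Theta(Ra,r)\le\e^{-1}\Theta(0,r/2)+T\e^{-1}\vt\big(L_G>1/(2R\e)\big).
\]
The first term is negligible by Lemma \ref{scale}, applied to $\Theta(0,\cdot)$ at $z=r/2$. The second is negligible by \eqref{LG}, because $b(2R\e)\ge b(\e)/(2R\kappa^2)$. So L$(a)$ holds, and Theorem \ref{main} gives the LDP.

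Conversely, assume the LDP, and define $\zeta$ and $\Lambda$ from $u^\e$. The upper bound shows that $\PP(\zeta\le T)$ is negligible and that $\PP(\sup_t|Y^\e(t)|<1/4)\to1$. On the latter event $\zeta>T$. On the same event, $|G(u^0(t),y)|>r$ and $L_G(y)\le1/\e$ together imply $|G(u^\e(t),y)|>r/2$. By \eqref{comp}, for small $\e$,
\[
\e^{-1}\Theta(0,r)\le2\PP(\zeta\le T)+T\e^{-1}\vt(L_G>1/\e),
\]
and the right side is negligible.
\end{proof}

\begin{proof}[Proof of Theorem \ref{compact}]
Assume (b) and let $x_\e\to u_0$. The radius $\rho(\e)=\sup_{\e'\le\e}(a(\e')+|x_{\e'}-u_0|)$ is regular and tends to zero. By Lemma \ref{scale} and Proposition \ref{suff}, it suffices to prove L$(\rho)$. If it fails, then along a sequence there are paths with $\|\varphi_\e-u^0\|_\U\to0$ and $\int_0^Tp_\e(\varphi_\e(t))dt\ge e^{-Kb}$, for some $K$. Since $\int_0^T(1+\|\varphi_\e\|^2)dt\le C$, there are points $x'_\e=\varphi_\e(t_\e)\in V$ with
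\[
p_\e(x'_\e)\ge C^{-1}e^{-Kb}(1+\|x'_\e\|^2).
\]
They approach the compact set $u^0([0,T])$, so they form a relatively compact sequence in $H$. This contradicts (b).

Suppose now that (b) fails. Then along a sequence there are $x_\e\in V$, converging in $H$ to some $u_0$, with $p_\e(x_\e)\ge e^{-Kb}(1+\|x_\e\|^2)$ for some $K>0$. Set $x_\e=u_0$ for all other $\e$. By H\"older's inequality, $\int_0^h\|f\|_{V'}^2dt\le Ch^\theta$ with $\theta=1-2/\beta$. Lemma \ref{jump} with $s=0$ and $h=e^{-(K+1)b/\theta}$ gives $\PP(\zeta\le T)\ge\frac14he^{-Kb}$ for small $\e$ in the sequence. This is not negligible, so the upper bound in (a) fails.
\end{proof}

\begin{rem}[Examples]
For a regular scale, Lemma \ref{scale} shows that $h\in L^2(\vt)$ belongs to $\cH_a$ if and only if $\e^{-1}\vt(|h|>r)$ is negligible. If $\log\vt(|h|>z)\sim-cz^\alpha$ as $z\to\infty$, with $c>0$ and $0<\alpha<1$, this means $r^\alpha/b\to\infty$, that is,
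\[
a=o\big(\e^{(1-\alpha)/(2-\alpha)}\big).
\]
If $\vt(|h|>z)\asymp z^{-p}$ as $z\to\infty$, with $p>2$, then $\e^{-1}r^{-p}=\e^{p/2-1}b^{-p/2}$, and the condition is
\[
a=o\big(\sqrt{\e\log(1/\e)}\big).
\]
Neither case is covered by \cite{DXZZ,LSW,GS}.

A function $h\in L^2(\vt)$ lies in $\cH_a$ for \emph{every} scale if and only if $\int_{\{|h|>1\}}e^{\delta|h|}d\vt<\infty$ for some $\delta>0$. Sufficiency is Chebyshev's inequality, so Theorem \ref{single}(i) contains the main theorem of \cite{DXZZ}. If there is no such $\delta$, choose increasing $z_n\ge n^2$ with $\vt(|h|>z_n)\ge e^{-z_n/n}$. Put $\e_n=1/(nz_n)$ and $a=1/n$ on $(\e_{n+1},\e_n]$. This is a scale with $r(\e_n)=z_n$, and $h\notin\cH_a$.
\end{rem}

\begin{rem}[The remaining hypotheses cannot be omitted]
Take $u_0=0$, $f=0$ and $G(x,y)=1_U(y)w+L_G(y)x$, where $w\in H$, $0<\vt(U)<\infty$ and $0\le L_G\in L^2(\vt)$. Then $u^0=0$ and $G(u^0(t),\cdot)$ is bounded.

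Suppose $w\ne0$ and $\{Y^\e\}$ satisfies the LDP. Some path of finite rate has $H$-norm larger than $3$ on an interval $J$. By the lower bound, $|Y^\e|>2$ on $J$ with probability at least $e^{-Cb}$. Then \eqref{comp} gives, for small $\e$,
\[
\PP(\zeta\le T)\ge\big(e^{-Cb}-\PP(\zeta\le T)\big)\,|J|\,\e^{-1}\vt(L_G>1/\e),
\]
which forces \eqref{LG}. So \eqref{LG} is optimal in Theorem \ref{single}(iii), and no general criterion can depend only on the values of $G$ along $u^0$.

If $w=0$, then $Y^\e=0$ satisfies the LDP whatever $L_G$ is. On the other hand, L$(a)$ implies \eqref{LG}, as one sees from a constant path $v$ with $|v|=a$. So the equivalence in Theorem \ref{main} would be false if (b) were required for a single initial value only.

Regularity of the scale is also needed for (d)$\Rightarrow$(b). Let $\X=\rr$, $\vt=\sum_{n\ge2}e^{-(n-1)!}\delta_{n!}$ and $G(x,y)=yw$ with $|w|=1$. Put $a=1/n$ at $\e_n=1/(n\cdot n!)$, and $a=\e^{1/3}$ elsewhere. At $\e_n$ we have $r=n!$ and $\vt(y>r)\le2e^{-nb}$. Elsewhere $b=\sqrt r$ and $\vt(y>r)\le e^{-r^{2/3}}$ for small $\e$. Thus L$(a)$ holds. But $\vt(y>z)\ge e^{-2az}$ at $\e=\e_n$ and $z=n!/2$, so the LDP fails by Theorem \ref{single}(ii).
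\end{rem}

\begin{rem}[Other equations]
The proofs use only well-posedness, the boundedness of $A:V\to V'$, and \eqref{AB} with any constant in place of $4$. Compactness of $V\subset H$ plays no role. They therefore apply to the abstract hydrodynamical systems of \cite{LSW}, which are well posed by \cite{PYZ}. The proof of Proposition \ref{suff} also allows $G$ to depend measurably on $t$, with $L\in L^2([0,T])$ in Condition A. In that form it contains the main theorem of \cite{LSW}, whose exponential moments imply T$(a)$ for every scale.
\end{rem}

\end{document}
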